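\documentclass[11pt,a4paper]{article}
\usepackage{jcappub}
\usepackage{amsmath,amssymb,bm}

\title{Shot noise limits the formation of primordial black holes from Q-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{%
We study the direct collapse of Poisson-distributed Q-balls into primordial black holes (PBHs).
The formation probability used so far, $\beta_f\simeq0.056\,\hat\sigma^5$ for a fluctuation amplitude $\hat\sigma$, combines the Zel'dovich approximation and the hoop conjecture with the assumption that the collapsing region deforms uniformly.
We remove the last assumption and derive explicit upper bounds on $\beta_f$ with exact Poisson statistics.
Resolving the region into $n$ cells gives $\beta_f=O(\hat\sigma^{\,n+4})$, so the fifth power is only the first member of a hierarchy.
For gauge-mediation type Q-balls with the lattice charge distribution, 13 cells already lower $\beta_f$ from $2.5\times10^{-14}$ to less than $2\times10^{-26}$.
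We also bound the abundance summed over positions, masses and a class of non-spherical shapes.
Within these approximations, direct collapse gives less than one percent of the dark matter in the parameter range where it was proposed to give all of it.
}

\begin{document}
\maketitle

\section{Introduction}
\label{sec:intro}

A complex scalar field with a conserved charge can form localized lumps called Q-balls~\cite{Coleman}, and supersymmetric flat directions can fragment into them in the early universe~\cite{KS}.
Because a Hubble volume holds a limited number of Q-balls, their density has sizable shot noise.
It was proposed in~\cite{CK,CKST} that this noise seeds primordial black holes (PBHs) while the Q-balls dominate the universe.

Kasuya, Kawasaki, Kusenko and Neda~\cite{KKKN} recently evaluated this scenario with a charge distribution taken from a lattice simulation~\cite{lattice}.
Extending the analysis of~\cite{KP,Harada16} to sub-horizon scales, they obtained the formation probability
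\begin{equation}
 \label{eq:old}
 \beta_f\simeq0.056\,\hat\sigma^5,\qquad
 \hat\sigma=\sigma_H\min\left\{(M/M_H)^{1/6},\,(M/M_H)^{-1/2}\right\},
\end{equation}
for $M\ge10^{-2}M_H$.
Here $M_H$ is the horizon mass at Q-ball formation and $\sigma_H=3.4\times10^{-3}$ is the rms density contrast on that scale.
They concluded that the PBHs can be all of the dark matter.
Eq.~\eqref{eq:old} assigns a single deformation tensor to the whole collapsing region.
Shot noise, however, grows toward small scales, so different parts of the region generally collapse at different times.

That inhomogeneity hinders collapse is an old idea.
Particle noise limits the contraction of a cold sphere~\cite{ALP}.
A factor $\propto\hat\sigma^{3/2}$ for radial inhomogeneity was found in~\cite{KP,Kokubu} from a sufficient condition for PBH formation, and a suppression by angular momentum was estimated in~\cite{Harada17}.
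The work closest to ours is~\cite{Harada23}, where velocity dispersion leads to a threshold $\propto\hat\sigma^{2/5}$ and hence to $\ln\beta_f\sim-\hat\sigma^{-6/5}$, and~\cite{EAM}, which argues for a higher threshold by including the shapes of peaks.
These two are scaling estimates for Gaussian fields.
They leave the coefficient in the exponent undetermined and give the small-scale modes their typical amplitude, although unusually smooth regions could dominate an event as rare as PBH formation.
Moreover, as we explain in Sec.~\ref{sec:summary}, the criterion of~\cite{Harada23} does not exclude the Q-ball scenario within its expected range of validity.
In the opposite direction, counting peaks of all positions and shapes was found to preserve the fifth power and to increase its coefficient~\cite{Ye}.

In this paper we derive upper bounds in place of estimates.
We keep the Poisson distribution, the Zel'dovich approximation and the hoop conjecture used in~\cite{KKKN}, and improve on the previous work as follows:
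\begin{itemize}
 \item We derive a necessary condition for the hoop criterion which allows a non-uniform deformation and a region of any shape.
 \item We bound its probability with explicit constants. No Gaussian approximation is made, and unusually smooth regions are included. The exponent $5$ becomes $17$ when cells of one third of the radius are resolved, and it grows without limit with the resolution.
 \item We bound the total PBH abundance, and find that the dark matter conclusion of~\cite{KKKN} does not survive.
\end{itemize}
All numbers below are evaluations of closed-form expressions.

Sec.~\ref{sec:perturbation} collects the statistical properties of the Q-balls that we need.
The bound is derived in Sec.~\ref{sec:formation} and evaluated in Sec.~\ref{sec:abundance}.
Sec.~\ref{sec:constraint} gives its consequences for dark matter, and Sec.~\ref{sec:summary} discusses its scope.

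\section{Density and tidal perturbations of Q-balls}
\label{sec:perturbation}

Let the positions and masses of the Q-balls at formation be a spatially homogeneous Poisson process, with masses $m\le m_*$.
Consider a ball $C$ of radius $\ell$ and mean mass $M_C$.
Write $z=m/M_C$ and $z_*=m_*/M_C$, and let $d\nu(z)$ be the mean number of Q-balls in $C$ in the range $dz$.
The density contrast $\delta_C$ has variance $s^2=\int z^2d\nu$ and cumulant generating function
\begin{equation}
 \label{eq:K}
 K(t)\equiv\ln\langle e^{t\delta_C}\rangle=\int(e^{tz}-1-tz)\,d\nu
 \le\frac{s^2t^2}{2(1-z_*t/3)}\qquad(0\le t<3/z_*).
\end{equation}
The inequality follows from the power series and $j!\ge2\cdot3^{j-2}$.
Markov's inequality with $t=y/(s^2+z_*y/3)$ then gives Bernstein's bound,
\begin{equation}
 \label{eq:bernstein}
 \Pr(\delta_C\ge y)\le\exp\left[-\frac{y^2}{2(s^2+z_*y/3)}\right]\qquad(y>0).
\end{equation}

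We also need the probability that $\delta_C$ falls in a narrow window.
Define $\mathcal Q(w)=\sup_y\Pr(y\le\delta_C\le y+w)$.
Weighting the ensemble by $e^{t\delta_C-K(t)}$ with $t\ge0$ gives a Poisson process with intensity $e^{tz}d\nu=d\nu+(e^{tz}-1)d\nu$.
This is the original process plus an independent one, and adding an independent variable cannot increase $\mathcal Q$.
Undoing the weight, we obtain
\begin{equation}
 \label{eq:window}
 \Pr(y\le\delta_C\le y+w)\le e^{K(t)-ty}\,\mathcal Q(w).
\end{equation}

Next, let $\bm\psi$ be the curl-free displacement with $\nabla\cdot\bm\psi=-\delta$.
The average of $\partial_j\psi_i$ over $C$ is $-\frac13\delta_C\delta_{ij}+S_{ij}(C)$, where $S$ is traceless.
The potential of a point mass, averaged over a ball, is the potential of a uniform sphere, whose Hessian is pure trace inside and traceless outside.
With the origin at the center of $C$, this gives
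\begin{equation}
 \label{eq:shear}
 S_{ij}(C)=\sum_{|\bm q|>\ell}z\,\frac{\ell^3}{|\bm q|^3}\left(\hat q_i\hat q_j-\frac13\delta_{ij}\right),
\end{equation}
where the sum over Q-balls, taken in spherical shells, converges in mean square.
Only exterior Q-balls appear.
Thus $S(C)$ is exactly independent of everything inside $C$.

Let us now specialize to the distribution adopted in~\cite{KKKN}.
The mean number in a volume $V$ is $\mathcal N_QV(Q/Q_*)^{-1/4}dQ/Q$ for charges $Q<Q_*$, and $m\propto Q^{3/4}$.
In terms of $v=m/m_*$ and $N=\frac43\mathcal N_QV$,
\begin{equation}
 \label{eq:powerlaw}
 d\nu=Nv^{-4/3}dv,\qquad s^2=\frac{4}{15N},\qquad z_*=\frac52s^2 .
\end{equation}
The characteristic function obeys $|\langle e^{it\delta_C}\rangle|=e^{-NF(z_*|t|)}$, where
\begin{equation}
 F(\tau)=\int_0^1v^{-4/3}(1-\cos\tau v)\,dv .
\end{equation}
From $1-\cos y\ge y^2/2-y^4/24$ we have $F\ge\frac3{10}\tau^2-\frac1{88}\tau^4$.
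Extending the integral to infinity, we also have
\begin{equation}
 F(\tau)=\frac{3\sqrt3}{2}\,\Gamma(2/3)\,\tau^{1/3}-3+\int_1^\infty v^{-4/3}\cos\tau v\,dv .
\end{equation}
The coefficient of $\tau^{1/3}$ is $3.518$, and integration by parts bounds the modulus of the last term by $2/\tau$.
Hence, with $c=87/440$,
\begin{equation}
 \label{eq:Fbound}
 F(\tau)\ge
 \begin{cases}
 c\,\tau^2&(\tau\le3)\\
 1.4+3.5\,(\tau^{1/3}-3^{1/3})&(\tau\ge3).
 \end{cases}
\end{equation}
By Fourier inversion, the probability density of $\delta_C$ is at most
\begin{equation}
 \label{eq:density}
 \frac1{\pi z_*}\int_0^\infty e^{-NF}d\tau
 \le\frac1{\sqrt{2\pi}\,s}\left[1.232+e^{-1.4N}\left(\frac{1.11}{N^{1/2}}+\frac{0.44}{N^{3/2}}+\frac{0.09}{N^{5/2}}\right)\right],
\end{equation}
where the two terms come from the two ranges in Eq.~\eqref{eq:Fbound}.
The bracket increases with $s$.
It is below $1.24$ at $s=0.2$ and below $1.86$ at $s=0.57$.
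Therefore,
\begin{equation}
 \label{eq:Lambda}
 \mathcal Q(w)\le\frac{\Lambda w}{2s},\qquad
 \Lambda=\begin{cases}1&(s\le0.2)\\1.5&(s\le0.57).\end{cases}
\end{equation}
For $s\to0$, Laplace's method applied to the integral in Eq.~\eqref{eq:density} allows $\Lambda\to\sqrt{2/\pi}$.

The shear can be treated in the same way.
Let $J$ be symmetric and traceless, with $|J|^2=J_{ij}J_{ij}$.
Then $|J_{ij}\hat q_i\hat q_j|\le\sqrt{2/3}\,|J|$, and the angular mean square of $J_{ij}\hat q_i\hat q_j$ is $\frac2{15}|J|^2$.
Since $F/\tau^{1/3}$ is increasing, $F\ge F_-\equiv c\min\{\tau^2,9(\tau/3)^{1/3}\}$, and $F_-(\omega\tau)\ge\omega^2F_-(\tau)$ for $0\le\omega\le1$.
Setting $\tau=\sqrt{2/3}\,z_*|J|$ and $\rho=|\bm q|^3/\ell^3$, we find from Eq.~\eqref{eq:shear}
\begin{equation}
 -\ln\left|\langle e^{iJ_{ij}S_{ij}}\rangle\right|
 =N\int_1^\infty d\rho\int\frac{d^2\hat q}{4\pi}\,F\!\left(\frac{z_*|J_{ij}\hat q_i\hat q_j|}{\rho}\right)\ge\frac N5F_-(\tau).
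\end{equation}
If $F_-$ were $\frac3{10}\tau^2$, Fourier inversion in five dimensions would give the Gaussian peak density $(4\pi s^2/15)^{-5/2}$.
The density of $S$ divided by this value is therefore at most
\begin{equation}
 \frac{\int_0^\infty\tau^4e^{-NF_-/5}d\tau}{\int_0^\infty\tau^4e^{-3N\tau^2/50}d\tau}
 \le\left(\frac3{10c}\right)^{5/2}+\frac{8}{3\sqrt\pi}\left(\frac{3N}{50}\right)^{5/2}\frac{3^6e^{-L}}{L-14}<3
 \qquad(N\ge100),
\end{equation}
where $L=9cN/5$ and we used $\int_1^\infty y^{14}e^{-Ly}dy\le e^{-L}/(L-14)$.
A five-dimensional ball of radius $w$ has volume $8\pi^2w^5/15$, so
\begin{equation}
 \label{eq:shearprob}
 \Pr(|S|\le w)\le9\,(w/s)^5\qquad(s\le0.051).
\end{equation}

\section{PBH formation by non-uniform collapse}
\label{sec:formation}

We normalize the scale factor to $a=1$ at Q-ball formation.
A Lagrangian region $\Omega$ of mass $M$ has the volume of a ball of comoving radius $R$.
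Its Schwarzschild radius is $r_g=\xi^2R$, where $\xi=(M/M_H)^{1/3}$.
The Zel'dovich approximation~\cite{Zeldovich} reads
\begin{equation}
 \label{eq:zeldovich}
 \bm r(\bm q,a)=a\left[\bm q+ga\,\bm\psi(\bm q)\right],\qquad g=\min\{1,\xi^{-2}\}.
\end{equation}
The factor $g$ implements the prescription of~\cite{KKKN}, in which growth starts at formation or at the horizon entry of the region, whichever is later.
With $\chi=g\xi^2$ and $\sigma_M=\sigma_H(M/M_H)^{-1/2}$, the amplitude in Eq.~\eqref{eq:old} is $\hat\sigma=\chi\sigma_M$.

We do not need Eq.~\eqref{eq:zeldovich} for individual Q-balls.
For a ball $C$ with center $\bm q_0$ and radius $\ell$, Gauss's theorem gives the mean deformation tensor as
\begin{equation}
 \label{eq:meanD}
 \bar D_{ij}(C)\equiv\frac3\ell\int\frac{d^2e}{4\pi}\,r_i(\bm q_0+\ell\bm e)\,e_j
 =a\left[\left(1-\frac{ga}3\delta_C\right)\delta_{ij}+ga\,S_{ij}(C)\right],
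\end{equation}
where $\bm e$ is a unit vector.
Our only dynamical assumption is that this averaged relation holds for the finitely many balls chosen below.
The motion is otherwise arbitrary.

We count $\Omega$ as a PBH if at some time
\begin{equation}
 \label{eq:hoop}
 \mathcal C\le2\pi r_g\qquad\text{and}\qquad aR\ge2r_g .
\end{equation}
Here the hoop $\mathcal C$ is the largest perimeter among the plane projections of the convex hull of $\bm r(\Omega)$.
For an elliptical pancake it is the circumference used in~\cite{Harada16,KKKN}.
The second inequality removes unperturbed regions of Hubble size or larger, which satisfy the first one trivially.
It holds at the pancake time of~\cite{Harada16,KKKN} unless an eigenvalue of $-\chi\,\partial_j\psi_i$ exceeds $1/2$, which plays no role in Eq.~\eqref{eq:old}.
We allow any formation time, and we denote by $\beta_f(M)$ the probability that a given ball of mass $M$ satisfies Eq.~\eqref{eq:hoop}.

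First, let us see what the hoop condition implies inside $\Omega$.
Let $h(\bm e)=\sup_{\bm q\in\Omega}\bm r(\bm q)\cdot\bm e$ be the support function.
By Cauchy's formula, the perimeter of a projection is the integral of $h$ over the corresponding great circle.
The mean of $h$ over each great circle is thus at most $r_g$, and so is its mean over the sphere.
For any ball $C\subset\Omega$ and any orthogonal matrix $O$,
\begin{equation}
 \frac\ell3\,O_{ij}\bar D_{ij}(C)=\int\frac{d^2e}{4\pi}\,\bm r\cdot O\bm e\le\int\frac{d^2e}{4\pi}\,h(O\bm e)\le r_g .
\end{equation}
The inequality extends to symmetric matrices with eigenvalues in $[-1,1]$, since these are convex combinations of orthogonal ones.
We choose $\pm\delta_{ij}$ and $\sqrt{3/2}\,S_{ij}/|S|$, and use $x=3/(ga)$ as the time variable.
Eq.~\eqref{eq:meanD} then gives
\begin{equation}
 \label{eq:necessary}
 |\delta_C-x|\le\frac{gr_g}{3\ell}\,x^2,\qquad
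 |S(C)|\le\sqrt{\frac23}\,\frac{gr_g}{3\ell}\,x^2 .
\end{equation}
The same $x$ appears for every ball in $\Omega$.
This is a strong requirement.
For example, at $M=M_H$ and $x=3\sigma_H$, balls of radius $R/3$ must have density contrasts within about $10^{-4}$ of $x$, whereas their rms scatter is $0.018$.

Now take a ball $B\subset\Omega$ of radius $k\ell$, and place in it $n$ non-overlapping balls of radius $\ell$, which we call cells.
The face-centered cubic packing gives $n=13$ for $k=3$, $n=55$ for $k=5$, and $n/k^3\to\pi/\sqrt{18}$ for large $k$.
Let $s$ and $z_*$ refer to a cell, so that the corresponding quantities for $B$ are $sk^{-3/2}$ and $z_*k^{-3}$.
The cell contrasts $\delta_1,\dots,\delta_n$ and the shear $S(B)$ are mutually independent.
For any $A\ge gr_g/(3\ell)$, Eq.~\eqref{eq:necessary} implies
\begin{equation}
 \label{eq:event}
 |\delta_j-x|\le Ax^2\quad(j=1,\dots,n),\qquad
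 |\delta_B-x|\le\frac Akx^2,\qquad
 |S(B)|\le\sqrt{\frac23}\,\frac Akx^2 .
\end{equation}
Fix $0<\theta\le1/2$, and let $P$ be the probability that Eq.~\eqref{eq:event} holds for some $x$ with $0<Ax\le k-\theta$.
For $\Omega=B$ we can take $A=k\chi/3$.
The second condition in Eq.~\eqref{eq:hoop} is $x\le3/(2\chi)$, that is $Ax\le k/2$, so $\beta_f\le P$.

We divide the range of $x$ at $Ax=\theta$.
For early collapse, $\theta<Ax\le k-\theta$, we have
\begin{equation}
 \delta_B\ge x\left(1-\frac{Ax}k\right)\ge y_0\equiv\frac\theta A\left(1-\frac\theta k\right).
\end{equation}
By Eq.~\eqref{eq:bernstein}, this has probability at most $e^{-X}$, where
\begin{equation}
 \label{eq:X}
 X=\frac{k^3y_0^2}{2(s^2+z_*y_0/3)} .
\end{equation}

For late collapse, $Ax\le\theta$, we eliminate the unknown time by using the least dense cell.
Its contrast $y$ satisfies $y\ge(1-\theta)x>0$.
With
\begin{equation}
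 W(y)=\frac{Ay^2}{(1-\theta)^2s},
\end{equation}
all other cells must lie in $[y,y+2sW]$, and $|S(B)|\le\sqrt{2/3}\,sW/k$.
For given $y$, each of the other cells does so with probability at most $\Lambda We^{K(t)-ty}$, by Eqs.~\eqref{eq:window} and \eqref{eq:Lambda}.
The density of $S(B)$ is at most $3(4\pi s^2/15k^3)^{-5/2}$, so the shear condition has probability at most
\begin{equation}
 \label{eq:shearfactor}
 3\cdot\frac{8\pi^2}{15}\left(\frac5{2\pi}\right)^{5/2}k^{5/2}W^5<9\,k^{5/2}W^5 .
\end{equation}
There are $n$ choices for the least dense cell.
Averaging over $y$ and using $\langle e^{ty-K(t)}\rangle=1$, we bound the probability of late collapse by
\begin{equation}
 \label{eq:late}
 9nk^{5/2}\Lambda^{n-1}\left[\sup_{y>0}W(y)\,e^{(K(t)-ty)/\gamma}\right]^{n+4},\qquad\gamma=\frac{n+4}n .
\end{equation}
We now choose
\begin{equation}
 t=\frac{\sqrt{2\gamma}}{s(1+\eta)},\qquad\eta=\frac{\sqrt{2\gamma}\,z_*}{3s}.
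\end{equation}
Then $K(t)/\gamma\le1/(1+\eta)$ by Eq.~\eqref{eq:K}, and $\sup_yy^2e^{-ty/\gamma}=2\gamma s^2(1+\eta)^2/e^2$.
Using $2\ln(1+\eta)\le\eta+\eta/(1+\eta)$ and adding the two ranges of $x$, we arrive at our main result,
\begin{equation}
 \label{eq:main}
 P\le9nk^{5/2}\Lambda^{n-1}\,U^{\,n+4}+e^{-X},\qquad
 U=\frac{2\gamma\,e^{\eta-1}}{(1-\theta)^2}\,As .
\end{equation}
It holds for $s\le0.57$ and $sk^{-3/2}\le0.051$.

For $\Omega=B$ we have $As=k^{5/2}\hat\sigma/3$.
When $\sigma_H\to0$ at fixed $k$ and $M/M_H$, $X$ grows as $\hat\sigma^{-2}$, and therefore
\begin{equation}
 \label{eq:power}
 \beta_f=O(\hat\sigma^{\,n+4}).
\end{equation}
The unresolved case $n=k=1$ reproduces the exponent of Eq.~\eqref{eq:old}.
Each additional cell costs one more power of $\hat\sigma$, so that $k=3$ gives $\hat\sigma^{17}$ and $k=5$ gives $\hat\sigma^{59}$.

If Eq.~\eqref{eq:meanD} is used down to $k=\hat\sigma^{-2/5}$, then $As=1/3$, while $s$, $\eta$ and $y_0$ tend to zero.
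With $\theta=1/3$ we find $X/k^3\to1/2$ and $\Lambda U\to\frac3{2e}\sqrt{2/\pi}\simeq0.44$.
The first term of Eq.~\eqref{eq:main} is then eventually below $e^{-0.6k^3}$, and
\begin{equation}
 \label{eq:stretched}
 \beta_f\le\exp\left[-\left(\tfrac12-o(1)\right)\hat\sigma^{-6/5}\right].
\end{equation}
The exponent $6/5$ is the one estimated in~\cite{Harada23} by a different argument.
Here it appears in a bound with a definite coefficient.

The exponent is attained in a smoothed version of the model.
Set $R=1$ and $u=\hat\sigma^{2/5}$.
Replace $\delta$ by Gaussian white noise of the same amplitude, convolved with a smooth, non-negative, normalized radial kernel of radius $u$, and use Eq.~\eqref{eq:zeldovich} pointwise.
The upper bound persists with a smaller coefficient: we drop the shear and place the cell centers $4u$ apart to keep them independent, and smoothing only reduces the variances.
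Conversely, Eq.~\eqref{eq:hoop} holds at $a=\xi^2/u$ if $|u\bm q+\chi\bm\psi|\le u^2$ on $B$.
A top-hat $\chi\delta=3u$ of radius 2 produces $\chi\bm\psi=-u\bm q$ on $B$, and its squared Cameron--Martin norm is $72u^2/\hat\sigma^2$.
Shifting a symmetric set by a function $f$ reduces its centered Gaussian measure at most by the factor $e^{-\|f\|^2/2}$~\cite{LiShao}, so
\begin{equation}
 \beta_f\ge e^{-36\hat\sigma^{-6/5}}\,\Pr\Big(\sup_B|\chi\bm\psi|\le u^2\Big).
\end{equation}
Since $\hat\sigma u^{-1/2}=u^2$, the continuous stationary field $\chi\bm\psi(u\bm q)/u^2$ has a law independent of $\hat\sigma$.
The inequality $|\chi\bm\psi|\le u^2$ thus holds on a cube of side $u$ with a fixed probability $P_0>0$, and $(3/u)^3$ such cubes suffice to cover $B$.
Symmetric convex events are positively correlated under a centered Gaussian measure~\cite{Royen}.
Hence $\ln\beta_f\ge-(36+27|\ln P_0|)\,\hat\sigma^{-6/5}$ in this model.

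Finally, we remark on other charge distributions with bounded mass, including a monochromatic one.
Esseen's inequality~\cite{Petrov} states that
\begin{equation}
 \mathcal Q(w)\le\left(\frac{96}{95}\right)^2\max\{w,1/t_0\}\int_{-t_0}^{t_0}|\langle e^{it\delta_C}\rangle|\,dt\qquad(t_0>0).
\end{equation}
Taking $t_0=1/z_*$ and using $1-\cos y\ge11y^2/24$ for $|y|\le1$, we get $\mathcal Q(w)\le2.7(w+z_*)/s$.
We drop the shear and apply Eq.~\eqref{eq:window} with the better of $t=0$ and the above $t$ for $\gamma=1$.
This gives
\begin{equation}
 P\le n\left[\frac{4e^\eta As}{(1-\theta)^2}+\frac{2.7z_*}s\right]^{n-1}+e^{-X}.
\end{equation}
Since $z_*/s^2$ depends only on the shape of the distribution, $\beta_f=O(\sigma_H^{n-1})$ at fixed $M/M_H$.
The failure of the fifth-power law is therefore not special to Eq.~\eqref{eq:powerlaw}.

\section{PBH abundance from Q-balls}
\label{sec:abundance}

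In this section we evaluate Eq.~\eqref{eq:main} for the distribution~\eqref{eq:powerlaw}, with $\sigma_H=3.4\times10^{-3}$ and $M\ge10^{-2}M_H$ as in~\cite{KKKN}.
We consider three cases:
\begin{enumerate}
 \item[(i)] a given ball, which is the quantity estimated by Eq.~\eqref{eq:old};
 \item[(ii)] all spherical regions, with any center and mass;
 \item[(iii)] all regions that contain a ball of at least half their volume, for example a $2:1:1$ ellipsoid.
\end{enumerate}
The last two cases are needed because a PBH can choose the most favorable position and shape, which increases the abundance~\cite{Ye}.

For cases (ii) and (iii), we divide the masses into bins $[M_j,1.05M_j)$, where $M_j=1.05^jM_H$ and $j\ge-95$.
Let $R_j$ and $\chi_j$ be the values of $R$ and $\chi$ at $M_j$, and introduce a cubic lattice with spacing $dR_j$.
A region in bin $j$ contains a ball of radius $\phi^{1/3}R_j$, with $\phi=1$ in case (ii) and $\phi=1/2$ in case (iii).
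It therefore contains a ball $B$ of radius $\kappa R_j$ centered on a lattice point, provided $\kappa+\sqrt3\,d/2\le\phi^{1/3}$.
We take
\begin{equation}
 (\kappa,d)=(0.94,\,0.069)\ \ \text{in case (ii)},\qquad(\kappa,d)=(0.78,\,0.015)\ \ \text{in case (iii)}.
\end{equation}
Since $gr_g=\chi R$ grows no faster than $M$, this ball satisfies Eq.~\eqref{eq:event} with
\begin{equation}
 A=\frac{1.05\,k\chi_j}{3\kappa},\qquad s=\left(\frac k\kappa\right)^{3/2}\sigma_{M_j}.
\end{equation}
Moreover, $x\le3/(2\chi_j)$ gives $Ax\le0.68k\le k-\theta$ for $k\ge3$, so Eq.~\eqref{eq:main} bounds the probability $P_j$ of this event.
Different PBHs have disjoint Lagrangian regions and hence use different lattice points.
Their number density in bin $j$ is thus at most $P_j/(dR_j)^3$, and the total mass fraction in PBHs satisfies
\begin{equation}
 \label{eq:total}
 \beta_\mathrm{tot}\le1.05\,\frac{4\pi}{3d^3}\sum_{j\ge-95}P_j .
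\end{equation}

\begin{table}[t]
 \centering
 \begin{tabular}{c|cccc|cc|ccc}
 case&$k$&$n$&$\theta$&$\Lambda$&$A$&$s$&$U<$&$X>$&$P<$\\\hline
 (i)&3&13&0.05&1&1&0.01767&0.0193&100&$2\times10^{-26}$\\
 (ii)&3&13&0.05&1&1.117&0.01939&0.0238&67&$5\times10^{-25}$\\
 (iii)&5&55&0.15&1.5&2.244&0.05518&0.145&81&$1\times10^{-35}$
 \end{tabular}
 \caption{Evaluation of Eq.~\eqref{eq:main} at $M=M_H$. The listed $\Lambda$ is valid over the whole mass range.}
 \label{tab:bound}
\end{table}

Table~\ref{tab:bound} shows the bounds at $M=M_H$.
Let us check that they hold at the other masses $\mu=M/M_H\ge1.05^{-95}\simeq0.0097$.
The largest $s$ is below $0.2$ in cases (i) and (ii) and below $0.57$ in case (iii), and $sk^{-3/2}<0.051$ throughout.
For $\mu\le1$ we have $As\propto\mu^{1/6}$ and $\eta\propto\mu^{-1/2}$, so $\ln U$ is convex in $\ln\mu$ and is largest at an endpoint.
At the lower endpoint $\mu^{1/6}e^\eta<0.47e^{0.69}<1$, so the maximum is at $\mu=1$.
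In the same range $X\propto(\mu^{1/3}+c_0\mu^{-1/3})^{-1}$ with $c_0=\frac56y_0(M_H)<0.06$.
Since $\mu^{1/3}>c_0$, $X$ is smallest at $\mu=1$.
For $\mu\ge1$, $U$ falls at least as fast as $\mu^{-1/2}$ and $X\propto\mu$, so each bin multiplies the bound by less than $0.67$.
The sum in Eq.~\eqref{eq:total} is therefore less than 100 times the tabulated bound.

We thus obtain
\begin{align}
 \beta_f(M)&<2\times10^{-26}&&\text{(i)},\label{eq:res1}\\
 \beta_\mathrm{tot}&<7\times10^{-19}&&\text{(ii)},\label{eq:res2}\\
 \beta_\mathrm{tot}&<2\times10^{-27}&&\text{(iii)}.\label{eq:res3}
\end{align}
Eq.~\eqref{eq:res1} lies twelve orders of magnitude below the peak value $2.5\times10^{-14}$ of Eq.~\eqref{eq:old}.
Case (iii) includes case (ii) and gives a stronger bound, but it relies on Eq.~\eqref{eq:meanD} for cells of radius about $R/6$ instead of $R/3$.

\section{Constraints on PBH dark matter}
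\label{sec:constraint}

If the Q-balls decay into radiation at temperature $T_\mathrm{dec}$, a mass fraction $\beta$ in PBHs becomes the dark matter fraction
\begin{equation}
 f=\beta\,\frac{T_\mathrm{dec}}{T_\mathrm{eq}}\frac{\Omega_m}{\Omega_\mathrm{DM}},
\end{equation}
with $T_\mathrm{eq}=0.81$~eV and $\Omega_m/\Omega_\mathrm{DM}=0.31/0.26$.
The decay cannot precede Q-ball formation, which gives $T_\mathrm{dec}\le0.71\times10^7\,\mathrm{GeV}\,(m_\mathrm{eff}/\mathrm{MeV})^{1/2}$ for 100 relativistic degrees of freedom~\cite{KKKN}.
Here $m_\mathrm{eff}$ is the effective mass of the scalar field when it starts to oscillate.
Hence, for any Q-ball lifetime,
\begin{equation}
 f\le1.1\times10^{16}\,\beta\left(\frac{m_\mathrm{eff}}{\mathrm{MeV}}\right)^{1/2}.
\end{equation}
In units of $(m_\mathrm{eff}/\mathrm{MeV})^{1/2}$, Eqs.~\eqref{eq:res1}--\eqref{eq:res3} become
\begin{equation}
 \label{eq:fraction}
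 f(M)<3\times10^{-10}\ \ \text{(i)},\qquad
 f_\mathrm{tot}<8\times10^{-3}\ \ \text{(ii)},\qquad
 f_\mathrm{tot}<3\times10^{-11}\ \ \text{(iii)}.
\end{equation}
The dark matter window of~\cite{KKKN} is $m_\mathrm{eff}\simeq2\times10^{-4}$--$0.4$~MeV.
Even the weakest of our bounds is below one percent over this whole window.
In particular, direct collapse does not support the inference of a supersymmetry breaking scale near $10^6$~GeV from the dark matter abundance.

The conclusion tolerates moderate changes of the inputs.
Consider case (i) at $M=M_H$ with $\theta=0.1$.
If the hoop threshold is doubled, so that $A=2$, then $U<0.0431$ and $X>96$, which gives $\beta_f<2\times10^{-20}$.
If instead $\sigma_H$ is raised to $10^{-2}$, which means almost nine times fewer Q-balls per horizon, then $U<0.0663$ and $X>43$, which gives $\beta_f<2\times10^{-17}$.
Both values are below the $\beta_f\gtrsim10^{-16}$ needed for $f(M_H)\sim1$ in the window.

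\section{Summary and Discussion}
\label{sec:summary}

We have shown that the hoop condition, combined with the averaged Zel'dovich relation, forces all parts of a collapsing region to have nearly the same density contrast.
For Poisson-distributed Q-balls these parts are independent, and the probability of such an agreement is bounded by Eq.~\eqref{eq:main}.
The $\hat\sigma^5$ law corresponds to leaving the region unresolved.
With the lattice charge distribution, resolving one third of the radius is enough to exclude the direct collapse of spherical regions as the origin of the dark matter.
Resolving about one sixth excludes moderately non-spherical regions as well.

These bounds are statements about the model defined by Eqs.~\eqref{eq:meanD} and \eqref{eq:hoop}, and we have not proved them for exact Newtonian or relativistic dynamics.
Relative to~\cite{KKKN}, we have dropped the uniformity of the deformation but applied the Zel'dovich approximation on smaller scales.
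This becomes less reliable as $k$ increases, because small cells can virialize early and then fall in as compact clumps.
Indeed, up to factors of order unity, the non-formation conditions of~\cite{Harada23} require the horizon-entry amplitude on a scale $k$ times smaller than the region to be below $k^{-4}$.
For shot noise at $M=M_H$ this amplitude is $\hat\sigma k^{-1/2}$, so they act only for $k\lesssim\hat\sigma^{-2/7}\simeq5$.
That analysis is expected to apply for $k\gtrsim10$, and it therefore leaves the Q-ball scenario open.
Our argument needs no separation of scales and covers the remaining range.
For the same reason, we regard the $k=3$ results as the most reliable physically, case (iii) as near the limit of the approximation, and Eq.~\eqref{eq:stretched} as a property of the model.

Several possibilities lie outside both Eq.~\eqref{eq:old} and our analysis.
A black hole might form from a small fraction of the particles after shell crossing.
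Recent relativistic simulations of a smooth collisionless peak find black holes well below the earlier analytic threshold~\cite{Yoo26}, and it would be useful to repeat them with physical shot noise.
Mergers of Q-balls, the slow evolution of virialized clusters, and correlations left by the fragmentation could also change the abundance.
Our results indicate that PBH dark matter from Q-balls requires an effect of this kind, or considerably fewer Q-balls per horizon than the lattice simulation gives.

\begin{thebibliography}{99}
\bibitem{Coleman} S.~Coleman, \emph{Q-balls}, Nucl.\ Phys.\ B {\bf 262} (1985) 263.
\bibitem{KS} A.~Kusenko and M.~Shaposhnikov, \emph{Supersymmetric Q-balls as dark matter}, Phys.\ Lett.\ B {\bf 418} (1998) 46.
\bibitem{CK} E.~Cotner and A.~Kusenko, \emph{Primordial black holes from supersymmetry in the early universe}, Phys.\ Rev.\ Lett.\ {\bf 119} (2017) 031103.
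\bibitem{CKST} E.~Cotner, A.~Kusenko, M.~Sasaki and V.~Takhistov, \emph{Analytic description of primordial black hole formation from scalar field fragmentation}, arXiv:1907.10613.
\bibitem{KKKN} S.~Kasuya, M.~Kawasaki, A.~Kusenko and S.~Neda, \emph{Formation of primordial black holes through Q-balls}, arXiv:2511.17075.
\bibitem{lattice} S.~Kasuya et al., \emph{Charge distribution of the gauge-mediation type Q ball}, arXiv:2510.19275.
\bibitem{KP} M.~Yu.~Khlopov and A.~G.~Polnarev, \emph{Primordial black holes as a cosmological test of grand unification}, Phys.\ Lett.\ B {\bf 97} (1980) 383.
\bibitem{Harada16} T.~Harada, C.-M.~Yoo, K.~Kohri, K.~Nakao and S.~Jhingan, \emph{Primordial black hole formation in the matter-dominated phase of the Universe}, arXiv:1609.01588.
\bibitem{ALP} S.~J.~Aarseth, D.~N.~C.~Lin and J.~C.~B.~Papaloizou, \emph{On the collapse and violent relaxation of protoglobular clusters}, Astrophys.\ J.\ {\bf 324} (1988) 288.
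\bibitem{Kokubu} T.~Kokubu, K.~Kyutoku, K.~Kohri and T.~Harada, \emph{Effect of inhomogeneity on primordial black hole formation in the matter dominated era}, Phys.\ Rev.\ D {\bf 98} (2018) 123024.
\bibitem{Harada17} T.~Harada, C.-M.~Yoo, K.~Kohri and K.~Nakao, \emph{Spins of primordial black holes formed in the matter-dominated phase of the Universe}, arXiv:1707.03595.
\bibitem{Harada23} T.~Harada, K.~Kohri, M.~Sasaki, T.~Terada and C.-M.~Yoo, \emph{Threshold of primordial black hole formation against velocity dispersion in matter-dominated era}, arXiv:2211.13950.
\bibitem{EAM} E.~Ebrahimian, A.~Abolhasani and M.~Mirbabayi, \emph{Primordial black hole formation in matter domination}, arXiv:2507.18312.
\bibitem{Ye} W.~Ye, Y.~Gong, T.~Harada, Z.~Kang, K.~Kohri, D.~Saito and C.-M.~Yoo, \emph{Primordial black hole formation and spin in matter domination revisited}, arXiv:2508.10070.
\bibitem{Zeldovich} Ya.~B.~Zel'dovich, \emph{Gravitational instability: an approximate theory for large density perturbations}, Astron.\ Astrophys.\ {\bf 5} (1970) 84.
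\bibitem{LiShao} W.~V.~Li and Q.-M.~Shao, \emph{Gaussian processes: inequalities, small ball probabilities and applications}, Handbook of Statistics {\bf 19} (2001) 533.
\bibitem{Royen} T.~Royen, \emph{A simple proof of the Gaussian correlation conjecture extended to multivariate gamma distributions}, arXiv:1408.1028.
\bibitem{Petrov} V.~V.~Petrov, \emph{Sums of Independent Random Variables}, Springer (1975), Chapter III.
\bibitem{Yoo26} C.-M.~Yoo, A.~Escriv\`a, T.~Harada and K.~Kohri, \emph{Simulation of PBH formation in a matter-dominated universe}, arXiv:2609.14218.
\end{thebibliography}

\paragraph{Correction to Eq.~\eqref{eq:shearprob}.}
That equation should read $\Pr\big(|S|\le\sqrt{2/3}\,w\big)\le9\,(w/s)^5$.
This is the form evaluated directly in Eq.~\eqref{eq:shearfactor}, and all later results use it.

\end{document}
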